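\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{A direct solution of the control problem for expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which perturbations of an expanding circle map move its invariant density in a chosen direction? Galatolo and Pollicott proved that every direction is produced by an infinite dimensional space of perturbations. We give a short proof of their theorem which uses no linear response theory. We write the map as $K^{-1}\circ H$, where $H$ is a primitive of the density, and observe that invariance is a linear relation between $H$ and $K$. This gives all the solutions by one formula, and each of them is tangent to a family of maps whose density moves exactly along a straight line. The doubling map serves as an illustration.
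\end{abstract}

\section{Introduction}

Linear response describes how the statistics of a chaotic system react, to first order, when the system is modified. The subject has grown steadily since Ruelle's work on hyperbolic attractors \cite{R}, and is surveyed in \cite{Ba}. Galatolo and Pollicott \cite{GP} turned the question around: {\em if we know which reaction we want, how should we modify the system, and how much choice do we have?} They answered this for expanding maps of the circle. The purpose of this note is to give a simpler proof of their answer.

We first fix the notation. Let $X=\mathbb R/\mathbb Z$. As in \cite{GP}, our maps of $X$ preserve orientation and have degree $d\geq2$. We identify each with a lift $T:\mathbb R\to\mathbb R$, so that $T(x+1)=T(x)+d$, and $T^{-1}$ always means the inverse of the lift. The map is expanding if $T'>1$. (Nothing below changes if this is only required of an iterate.) Functions on $X$ are identified with $1$-periodic functions, and $o_{C^r}(\delta)$ stands for a function whose $C^r$ norm is $o(|\delta|)$ as $\delta\to0$.

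The only result from dynamics that we quote is the following classical one, which is also the starting point of \cite{GP}.

\begin{thm}[\cite{KS,S,Kr}]\label{classical}
A $C^r$ expanding map of $X$, $r\geq 2$, has exactly one absolutely continuous invariant probability measure. Its density is strictly positive and of class $C^{r-1}$.
\end{thm}

Fix an expanding map $T_0$ of class at least $C^2$, with invariant density $\rho$. For a family $T_\delta$ of $C^2$ expanding maps, defined for small $\delta$, let $\rho_\delta$ be the invariant densities. We say that $\epsilon$ {\em realises} $\rho^{(1)}$ if, for every such family,
$$
T_\delta=T_0+\delta\epsilon+o_{C^2}(\delta)
\quad\Longrightarrow\quad
\rho_\delta=\rho+\delta\rho^{(1)}+o_{C^1}(\delta).
$$
All the densities have integral one, so a first order change $\rho^{(1)}$ necessarily has zero mean.

\begin{problem}\label{problem}
Given $\rho^{(1)}$ with zero mean, find the functions $\epsilon$ which realise it.
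\end{problem}

The main theorem of \cite{GP} (Theorem 4.1 there) says that if $k\geq4$, $T_0\in C^k$ and $\rho^{(1)}\in C^{k-2}$, then there is an infinite dimensional space of solutions $\epsilon\in C^{k-1}$. The families considered there have remainder $o_{C^3}(\delta)$, so they are among ours. Theorem \ref{main} below contains this statement and also allows $k=3$.

Let us recall how the problem has been approached. The proof in \cite{GP} starts from an abstract linear response theorem, which needs uniform exponential contraction of the transfer operators. It then differentiates the transfer operator in $\delta$, finds a right inverse for it by a conjugacy, and solves a differential equation for $\epsilon$. Kloeckner \cite{Kl} found a much shorter existence proof, valid in any dimension, by conjugating $T_0$ with a flow. On the circle, however, conjugacies give only a one parameter family of solutions, and his argument concerns only the conjugated maps. Both the infinite dimensionality and the response along other families, such as $T_0+\delta\epsilon$, need a further argument, which in \cite{GP} comes from the linear response formula.

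Here existence and infinite dimensionality are both read off from the maps
$$
(K+\delta Q)^{-1}\circ(H+\delta R),
\qquad\hbox{where } H'=\rho,\quad R'=\rho^{(1)},\quad K=H\circ T_0^{-1}.
$$
These preserve the density $\rho+\delta\rho^{(1)}$ whenever $Q$ has period $d$ and the sum of its $d$ integer translates is $R$. One compactness argument then shows that all families with the same tangent have the same response. We need no spectral gap, no derivative of the transfer operator and no flow.

The ingredients have a history. Transporting the density by a primitive of $\rho^{(1)}$ is the idea of \cite{Kl}; we transport it in two independent ways, on $X$ and on its $d$-fold cover. Integrating the invariance equation is a familiar device in the inverse Frobenius--Perron problem \cite{PSD,SBJ,FHL}. Circle maps are described through a homeomorphism $\mathbb R/d\mathbb Z\to\mathbb R/\mathbb Z$ in \cite{KR}, for example, and the abundance of degree two expanding maps preserving Lebesgue measure is studied in \cite{BO}. The compactness argument is a standard use of the inequality of Lasota and Yorke \cite{LY}, and we give it in full.

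\section{Transfer operators for expanding maps}

In this section we write the transfer operator in a convenient form, and check that an almost invariant density is close to the invariant one. For a $d$-periodic function $g$ we define the $1$-periodic function
$$
\Sigma g(x)=g(x)+g(x+1)+\dots+g(x+d-1).
$$

\begin{definition}
The transfer operator of $T_\delta$ acts on functions on $X$ by
$$
\LL_\delta f=\Sigma\big((f\circ G_\delta)\,G_\delta'\big),\qquad\hbox{where } G_\delta=T_\delta^{-1}.
$$
\end{definition}

This is the usual sum over the preimages $G_\delta(x+j)$ of $x$, so a continuous density is invariant if and only if $\LL_\delta$ fixes it. Directly from the definition,
\begin{equation}\label{push}
\LL_\delta\big((g\circ T_\delta)\,T_\delta'\big)=\Sigma g
\qquad\hbox{for every $d$-periodic } g.
\end{equation}

\begin{lemma}\label{stable}
Suppose that $T_\delta\to T_0$ in $C^2$. Then the operators $\LL_\delta$ are uniformly bounded on $C^1(X)$ for small $\delta$. Moreover, if $f_\delta\in C^1(X)$ have zero mean and $f_\delta-\LL_\delta f_\delta\to0$ in $C^1$, then $f_\delta\to0$ in $C^1$.
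\end{lemma}

\begin{proof}
The $d\geq 2$ positive terms of $\LL_0\rho$ add up to $\rho$, so their squares add up to less than $\rho^2$. By compactness of $X$ and continuity, there is $\theta<1$ such that $\Sigma\big((\rho\circ G_\delta)^2(G_\delta')^2\big)\leq\theta\rho^2$ for small $\delta$. Put $[f]=\|f'/\rho^2\|_\infty$. Since
$$
(\LL_\delta f)'=\Sigma\big((f'\circ G_\delta)(G_\delta')^2+(f\circ G_\delta)\,G_\delta''\big),
$$
there is a constant $C$, independent of small $\delta$, such that
$$
[\LL_\delta f]\leq\theta[f]+C\|f\|_\infty
\quad\hbox{and}\quad
\|\LL_\delta f\|_\infty\leq C\|f\|_\infty .
$$
This proves the first claim, and gives
\begin{equation}\label{ly}
(1-\theta)[f_\delta]\leq C\|f_\delta\|_\infty+o(1).
\end{equation}
It therefore suffices to show that $\|f_\delta\|_\infty\to0$. If not, then $\|f_\delta\|_\infty$ stays away from zero along a sequence $\delta\to0$. By (\ref{ly}) the corresponding functions $f_\delta/\|f_\delta\|_\infty$ are uniformly Lipschitz, so a subsequence converges uniformly to some $g\neq0$ with zero mean. The $\LL_\delta$ are uniformly bounded in the supremum norm and $\LL_\delta g\to\LL_0g$ uniformly, so the hypothesis gives $\LL_0g=g$ in the limit. Then $\rho+tg$, for small $t\neq0$, is a second invariant density for $T_0$, contrary to Theorem \ref{classical}.
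\end{proof}

\section{Solving the control problem}

We now turn to Problem \ref{problem}. Let $T_0$ be $C^k$, with $k\geq3$, and let $\rho^{(1)}\in C^{k-2}(X)$ have zero mean. Choose primitives $H$ of $\rho$ and $R$ of $\rho^{(1)}$, and put
$$
K=H\circ T_0^{-1}.
$$
Then $R\in C^{k-1}(X)$, while $H$ and $K$ are increasing $C^k$ diffeomorphisms of $\mathbb R$ with $H(x+1)=H(x)+1$ and $K(x+d)=K(x)+1$. The invariance equation $\LL_0\rho=\rho$ reads
$$
\Sigma K'=H'.
$$
This relation is linear, and the map no longer appears in it. To preserve it when $H$ moves in the direction $R$, we move $K$ in a $d$-periodic direction $Q$ such that
\begin{equation}\label{linear}
\Sigma Q'=R'.
\end{equation}

\subsection{Existence of solutions}

\begin{thm}\label{main}
Let $k\geq3$, let $T_0$ be a $C^k$ expanding map, and let $\rho^{(1)}\in C^{k-2}(X)$ have zero mean. To each $d$-periodic $C^{k-1}$ solution $Q$ of (\ref{linear}) associate
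\begin{equation}\label{formula}
\epsilon=\frac{T_0'}{\rho}\,\big(R-Q\circ T_0\big)\in C^{k-1}(X).
\end{equation}
\begin{enumerate}
\item These functions $\epsilon$ form an infinite dimensional affine space.
\item For each of them there are $C^{k-1}$ expanding maps $T_\delta=T_0+\delta\epsilon+o_{C^{k-1}}(\delta)$ whose invariant densities are exactly $\rho+\delta\rho^{(1)}$.
\item Each of them realises $\rho^{(1)}$.
\end{enumerate}
\end{thm}

For the proof we fix $Q$ and write
$$
H_\delta=H+\delta R,\qquad K_\delta=K+\delta Q,\qquad \sigma_\delta=\rho+\delta\rho^{(1)},
$$
so that $\Sigma K_\delta'=H_\delta'=\sigma_\delta$. The following lemma contains the whole computation.

\begin{lemma}\label{defect}
Let $T_\delta\to T_0$ in $C^r$, where $2\leq r\leq k-1$, and put $E_\delta=K_\delta\circ T_\delta-H_\delta\in C^r(X)$. Then
\begin{enumerate}
\item[(a)] $\sigma_\delta-\LL_\delta\sigma_\delta=\LL_\delta E_\delta'$;
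\item[(b)] $E_\delta=o_{C^r}(\delta)$ if and only if $T_\delta=T_0+\delta\epsilon+o_{C^r}(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $\LL_\delta$ to $E_\delta'=(K_\delta'\circ T_\delta)T_\delta'-\sigma_\delta$ and use (\ref{push}).

For (b), since $H=K\circ T_0$ we have
$$
\frac{E_\delta}{\delta}=a_\delta\,\frac{T_\delta-T_0}{\delta}-(R-Q\circ T_\delta),
\qquad
a_\delta=\int_0^1K'\big(T_0+s(T_\delta-T_0)\big)\,ds .
$$
The functions $K'$ and $Q$ are periodic and $C^r$, so their derivatives up to order $r$ are uniformly continuous. By the chain rule, $a_\delta\to a_0=\rho/T_0'$ and $R-Q\circ T_\delta\to a_0\epsilon$ in $C^r$. As $a_0>0$, the left hand side tends to $0$ in $C^r$ if and only if $(T_\delta-T_0)/\delta\to\epsilon$ in $C^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. The function $Q=R/d$ solves (\ref{linear}). We may add to it any linear combination of the functions $\sin(2\pi nx/d)$, with $n\geq1$ not divisible by $d$, because $\Sigma$ annihilates them. The map $Q\mapsto\epsilon$ is affine and injective.

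2. For small $\delta$ we have $K_\delta'>0$ and can take $T_\delta=K_\delta^{-1}\circ H_\delta$. These maps satisfy $T_\delta(x+1)=T_\delta(x)+d$. They tend to $T_0$ in $C^{k-1}$, by continuity of inversion and composition, and so are expanding. Here $E_\delta=0$, and Lemma \ref{defect} with $r=k-1$ gives both assertions.

3. Let $T_\delta=T_0+\delta\epsilon+o_{C^2}(\delta)$ be any family. The functions $f_\delta=(\sigma_\delta-\rho_\delta)/\delta$ are $C^1$ and have zero mean. By Lemma \ref{defect} with $r=2$, and the uniform bound on $\LL_\delta$,
$$
f_\delta-\LL_\delta f_\delta=\LL_\delta(E_\delta'/\delta)\to0\quad\hbox{in } C^1 .
$$
Hence $f_\delta\to0$ in $C^1$ by Lemma \ref{stable}.
\end{proof}

\subsection{The set of all solutions}

The theorem of \cite{GP} is now proved. The same computation shows that no solution has been missed.

\begin{proposition}\label{all}
Under the hypotheses of Theorem \ref{main}, every $\epsilon\in C^{k-1}(X)$ which realises $\rho^{(1)}$ is given by (\ref{formula}) for a solution $Q$ of (\ref{linear}).
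\end{proposition}

\begin{proof}
The function $Q=(R-\rho\epsilon/T_0')\circ T_0^{-1}$ is $d$-periodic and $C^{k-1}$, and satisfies (\ref{formula}). Take $T_\delta=T_0+\delta\epsilon$. The proof of Lemma \ref{defect}(b) did not use (\ref{linear}), so $E_\delta=o_{C^2}(\delta)$. The computation in (a) now gives
$$
\delta(\Sigma Q'-R')=\LL_\delta E_\delta'-(I-\LL_\delta)(\sigma_\delta-\rho_\delta).
$$
The right hand side is $o_{C^1}(\delta)$, and (\ref{linear}) follows.
\end{proof}

\section{An example: the doubling map}

Let $T_0(x)=2x$, so that $\rho=1$, and take $H(x)=x$ and $K(x)=x/2$. Choose the primitive $R$ with zero mean. Equation (\ref{linear}) says that $Q-R/2$ is a constant plus a function which changes sign under $x\mapsto x+1$. The $C^{k-1}$ solutions of Problem \ref{problem} are therefore
$$
\epsilon(x)=2R(x)-R(2x)+c+u(x),
$$
where $c\in\mathbb R$ and $u\in C^{k-1}(X)$ satisfies $u(x+\frac12)=-u(x)$. The choice $c=0$, $u(x)=R(x+\frac12)-R(x)$ gives
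$$
\epsilon_0(x)=R(x)+R(x+\tfrac12)-R(2x).
$$
This function has zero mean and period $\frac12$, so it is orthogonal to every $c+u$. It is thus the solution of least $L^2$ norm.

\begin{example}
For $\rho^{(1)}(x)=\sin2\pi x$ we have $R(x)=-\frac1{2\pi}\cos2\pi x$ and $\epsilon_0(x)=\frac1{2\pi}\cos4\pi x$, in agreement with the Fourier series computation of \cite{GP}. The maps $y=T_\delta(x)$ of Theorem \ref{main}, part 2, are defined by
$$
\frac y2-\frac{\delta}{4\pi}\big(2\cos\pi y+\cos2\pi y\big)=x-\frac{\delta}{2\pi}\cos2\pi x ,
$$
and their invariant densities are exactly $1+\delta\sin2\pi x$.
\end{example}

\begin{remark}
For a general $T_0$, the solutions found by conjugacy in \cite{Kl} are $\epsilon=T_0'w-w\circ T_0$, where $w=(R+c)/\rho$ and $c\in\mathbb R$. They correspond to the line $Q=K'w-c$ in the space of solutions of (\ref{linear}).
\end{remark}

\end{document}
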